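\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\begin{document}
\title[Bernstein-Sato polynomials of arrangements]
{An Elementary Proof of Saito's Theorem on Bernstein-Sato Polynomials of Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
M.~Saito proved that, for a reduced central essential arrangement of $d\ges 2$ hyperplanes in $\C^n$, every root of the Bernstein-Sato polynomial exceeds $-2+1/d$, and $-1$ is a root of multiplicity $n$. We give a short self-contained proof of both assertions by working directly with the functional equation. The bound on the roots comes from an explicit multiple of the Bernstein-Sato polynomial, obtained by lowering the pole order of products of reciprocals of linear forms. The only tools are Euler's identity, the Nullstellensatz, and the binomial series.
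\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Let $l_1,\dots,l_d$ be pairwise non-proportional nonzero linear forms on $X=\C^n$ which span the dual space $X^*$. Thus $f=l_1\cdots l_d$ is a reduced equation of a central essential hyperplane arrangement. Let $\D$ be the ring of differential operators on $X$ with polynomial coefficients. The Bernstein-Sato polynomial $b_f(s)$ is the monic generator of the ideal of all $b(s)\in\C[s]$ such that
$$b(s)f^s\in\D[s]f^{s+1}\quad\hbox{in}\quad\C[X][f^{-1},s]\,f^s.
\leqno(0.1)$$
We write $R_f$ for the set of $\al$ with $b_f(-\al)=0$, and $m_{\al}$ for the multiplicity of the root $-\al$. The purpose of this paper is to give an elementary proof of the following result of M.~Saito \cite[Theorem~1]{Sa2}.
\ms\nin
{\bf Theorem~1.} {\it If $d\ges 2$, then $\,\max R_f<2-\frac{1}{d}\,$ and $\,m_1=n$.}
\ms
(For $d=1$ we have $b_f(s)=s+1$, so this case has to be excluded from the strict inequality.)
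\sk
In \cite{Sa2} the roots are detected by the pole order filtration on the Milnor cohomology, through the generalized Malgrange formula of \cite{Sa1}. This filtration is controlled by a vanishing theorem on an embedded resolution and by the comparison theorem for Aomoto complexes \cite{ESV}, \cite{STV}. The multiplicity is obtained from the weight filtration on the nearby cycles, using \cite{Ka2}, \cite{Mal}. The weaker bound $\max R_f<2$ and the value of $m_1$ also appear in \cite[Section~5]{Sa1}, and A.~Leykin had shown earlier that $R_f\cap\Z=\{1\}$, see \cite[Section~5.1]{Wa}.
\sk
A second proof of the inequality is due to D.~Bath \cite{Ba2}. It rests on his twisted logarithmic comparison theorem, which in turn depends on a bound for the Castelnuovo-Mumford regularity of the modules of logarithmic forms. Bath and Saito \cite{BaSa} have shortened the proof of this comparison theorem, and have clarified its relation with the roots of $b_f(s)$. For a recent study of multiplicities by means of weight filtrations, including the case of arrangements, see \cite{LY}.
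\sk
Our proof uses no cohomology, no resolution of singularities, and no result from the theory of holonomic $\D$-modules. Even the existence of $b_f(s)$ is obtained along the way. The main step is the following.
\ms\nin
{\bf Proposition~1.} {\it The polynomial $b_f(s)$ divides}
$$(s+1)\,\prod_{e=2}^{2d-n}\,\prod_{j=1}^{d}\,\bigl(j(s+2)-e\bigr).
\leqno(0.2)$$
\sk
To prove it, we write $f^s=f^{-2}f^{s+2}$ and remove linear factors from the denominator $f^2$ one at a time by Euler's identity, until only $n+1$ are left. We insist throughout that the factors span $X^*$. The only obstacle is that the removal of a factor may destroy this property, and it is overcome by interchanging two derivations, see Lemma~(2.2). That lemma is a twisted version of a result of M.~Brion and M.~Vergne \cite{BV}, see also H.~Terao \cite{Te} and Remark~(2.4)(i).
\sk
The multiplicity of $-1$ is determined by the next two statements, whose proofs are independent of Proposition~1.
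\ms\nin
{\bf Proposition~2.} {\it We have $R_f\subset\Q_{>0}$, and $m_{\al}\les n$ for every $\al\in R_f$.}
\ms\nin
{\bf Proposition~3.} {\it The polynomial $b_f(s)$ is divisible by $(s+1)^n$.}
\ms
Proposition~2 is known for arbitrary polynomials, as a consequence of \cite{Ka1}, \cite{Ka2}, \cite{Mal}. For arrangements it follows from a descent on the degree by the Euler vector field. This device is standard (compare \cite{Wa}, \cite{Mai}, \cite{Ba1}), and we include the argument in order to avoid the general theory. Proposition~3 is proved by expanding $f^{s+1}$ in the region $|x_1|\ll\cdots\ll|x_n|$ and inspecting a single coefficient. Expansions of this kind are familiar from the theory of iterated residues \cite{Sz}.
\sk
Theorem~1 is an immediate consequence of the three propositions, see (3.3). The other results of \cite{Sa2}, on dense edges and on arrangements in three variables, are not discussed here.
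\sk
In Section~1 we fix the notation and record Euler's identity. In Section~2 we carry out the reduction of poles and prove Proposition~1. In Section~3 we prove Propositions~2 and 3, and deduce Theorem~1.

\bs\bs
\vbox{\centerline{\bf 1. Preliminaries}
\bs\nin
In this section we introduce the twisted derivations attached to a flat, and state Euler's identity for them.}
\ms\nin
{\bf 1.1.~Flats.} By a {\it flat} we mean a subspace $W\subset X^*$ spanned by some of the $l_k$. In particular $0$ and $X^*$ are flats. Set
$$f_W=\prod_{l_k\in W}l_k,\qquad d_W=\deg f_W.$$
If $x_1,\dots,x_r$ is a basis of $W$, then $f_W$ is a polynomial in $x_1,\dots,x_r$, and it defines a reduced central essential arrangement in $\C^r$. For flats $H\subsetneq W$ we have $d_H<d_W$.
\ms\nin
{\bf 1.2.~Twisted derivations.} Let $t$ be an indeterminate. For $v\in X$, let $\dd_v$ be the derivative in the direction $v$. For a flat $W$, define a $\C[t]$-linear operator $\na^W_v$ on $\C[X][f^{-1},t]$ by
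$$\na^W_vg=\dd_vg+t\sum_{l_k\in W}\frac{l_k(v)}{l_k}\,g,\quad\hbox{so that}\quad\dd_v(gf_W^t)=(\na^W_vg)f_W^t.
\leqno(1.2.1)$$
The second formula shows that
$$\na^W_v\na^W_w=\na^W_w\na^W_v\quad(v,w\in X).
\leqno(1.2.2)$$
\ms\nin
{\bf 1.3.~Euler's identity.} Let $x_1,\dots,x_r$ be a basis of $W$, and choose $v_1,\dots,v_r\in X$ with $x_i(v_j)=\delta_{ij}$. If $g\in\C[x_1,\dots,x_r][f_W^{-1}]$ is homogeneous of degree $p\in\Z$, then
$$\sum_{i=1}^r\na^W_{v_i}(x_ig)=(d_Wt+r+p)\,g.
\leqno(1.3.1)$$
Indeed, $\sum_i\dd_{v_i}(x_ig)=(r+p)g$, and $\sum_il_k(v_i)x_i=l_k$ for each $l_k\in W$.

\bs\bs
\vbox{\centerline{\bf 2. Reduction of poles}
\bs\nin
In this section we express fractions as twisted derivatives of fractions with fewer linear factors, and derive Proposition~1.}
\ms\nin
{\bf 2.1.~Spaces of fractions.} Let $W$ be a flat of dimension $r$, and let $e\ges 0$ be an integer. We denote by $A_W^e$ the $\C[t]$-submodule of $\C[X][f^{-1},t]$ generated by the fractions
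$$\frac{1}{l_{k_1}\cdots l_{k_{r+e}}}\quad\hbox{such that}\,\,\,l_{k_1},\dots,l_{k_{r+e}}\,\,\hbox{span}\,\,W.
\leqno(2.1.1)$$
Repeated factors are allowed. Note that $A_0^e=0$ for $e\ges 1$.
\sk
Let $H\subset W$ be a flat of dimension $r-1$. The operator $\na^W_w-\na^H_w$ is the multiplication by $t\sum_{l_k\in W\setminus H}l_k(w)/l_k$, and each $l_k$ in this sum spans $W$ together with $H$. Hence
$$(\na^W_w-\na^H_w)A_H^e\subset A_W^e\quad\hbox{for every}\,\,\,w\in X.
\leqno(2.1.2)$$
If all the forms in $H$ vanish at $v$, then $\na^H_vA_H^e=0$. So (2.1.2) gives
$$\na^W_vA_H^e\subset A_W^e\quad\hbox{if}\,\,\,H\,\,\hbox{vanishes at}\,\,v.
\leqno(2.1.3)$$
\sk
For $e\ges 1$ and $m\ges 0$, set
$$B_W^e=\sum_{v\in X}\na^W_vA_W^{e-1},\qquad c_{m,e}=\prod_{j=1}^m\,(jt-e)\in\C[t].$$
\ms\nin
{\bf Lemma~2.2.} {\it For every flat $W$ and every $e\ges 1$, we have}
$$c_{d_W,e}\,A_W^e\subset B_W^e.$$
\ms\nin
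{\it Proof.} We fix $e$ and argue by induction on $r=\dim W$, the case $r=0$ being trivial. Let $g$ be a fraction as in (2.1.1). Choose a basis $x_1,\dots,x_r$ of $W$ among the factors of its denominator, and take $v_1,\dots,v_r$ as in (1.3). Since $g$ has degree $-r-e$, the identity (1.3.1) reads
$$(d_Wt-e)\,g=\sum_{i=1}^r\na^W_{v_i}(x_ig).$$
Put $c'=c_{d_W-1,e}$, so that $c_{d_W,e}=c'\,(d_Wt-e)$. It suffices to show for each $i$ that
$$\na^W_{v_i}(c'x_ig)\in B_W^e.
\leqno(2.2.1)$$
\sk
The denominator of $x_ig$ has $r+e-1$ factors, among which are the $x_j$ with $j\ne i$. If these $r+e-1$ factors span $W$, then $x_ig\in A_W^{e-1}$, and (2.2.1) holds by definition.
\sk
Otherwise they span the flat $H=\sum_{j\ne i}\C x_j$, which vanishes at $v:=v_i$, and we have $x_ig\in A_H^e$. As $d_H<d_W$, the polynomial $c_{d_H,e}$ divides $c'$. By the inductive hypothesis, $c'x_ig$ is therefore a sum of terms $\na^H_wu$ with $w\in X$ and $u\in A_H^{e-1}$. For each such term, (1.2.2) gives
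$$\na^W_v(\na^H_wu)=\na^W_w\bigl(\na^W_vu\bigr)-\na^W_v\bigl((\na^W_w-\na^H_w)u\bigr).
\leqno(2.2.2)$$
Both $\na^W_vu$ and $(\na^W_w-\na^H_w)u$ belong to $A_W^{e-1}$, by (2.1.3) and (2.1.2) respectively. Thus the right-hand side of (2.2.2) lies in $B_W^e$. This proves (2.2.1), and hence Lemma~(2.2).
\ms\nin
{\bf 2.3.~Proof of Proposition~1.} Put $t=s+2$, $A^e=A^e_{X^*}$, and
$$N=\D[s]f^{s+1}=\D[t]f^{t-1}.$$
By Lemma~(2.2) and (1.2.1), we have
$$c_{d,e}\,A^ef^t\subset\D\,(A^{e-1}f^t)\quad(e\ges 1).$$
Now $f^s=f^{-2}f^t$ with $f^{-2}\in A^{2d-n}$. Applying the above inclusion successively for $e=2d-n,\dots,2$, we obtain
$$\Bigl(\,\prod_{e=2}^{2d-n}c_{d,e}\Bigr)f^s\in\D\,(A^1f^t).
\leqno(2.3.1)$$
Since $t-1=s+1$, it remains to prove
$$(t-1)A^1f^t\subset N.
\leqno(2.3.2)$$
\sk
A generator of $A^1$ has the form $u/l_k$ with $u=1/(x_1\cdots x_n)$, where $x_1,\dots,x_n$ is a coordinate system chosen among $l_1,\dots,l_d$. We have $uf^t\in N$, because $uf$ is a polynomial. For the same reason $(u/l_k)f^t\in N$ if $l_k$ is none of the $x_i$. In the remaining case $l_k=x_i$, we use
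$$(t-1)\frac{u}{x_i}f^t=\dd_i(uf^t)-t\sum_{l_j\notin\{x_1,\dots,x_n\}}(\dd_il_j)\,\frac{u}{l_j}f^t,$$
where $\dd_i=\dd/\dd x_i$. We have just seen that every term on the right belongs to $N$. So (2.3.2) holds, and Proposition~1 is proved.
\ms\nin
{\bf Remarks~2.4.} (i) At $t=0$, Lemma~(2.2) says that the fractions (2.1.1) are generated by those with $e=0$ under the differential operators with constant coefficients. This is a part of \cite[Theorem~1]{BV}, see also \cite[Proposition~2.2]{Te}. The proof in \cite{BV} reduces by partial fractions to monomials in $n$ independent forms, which are visibly derivatives. In the twisted case a derivative brings the other $l_k$ back into the denominator, and we use (1.3.1) and (2.2.2) instead.
\sk
(ii) One could apply Lemma~(2.2) also for $e=1$, but this would only give $\max R_f\les 2-\frac{1}{d}$. The strict inequality in Theorem~1 comes from (2.3.2).

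\bs\bs
\vbox{\centerline{\bf 3. Multiplicities of the roots}
\bs\nin
In this section we bound $m_1$ from above and from below, and complete the proof of Theorem~1.}
\ms\nin
{\bf 3.1.~Proof of Proposition~2.} We use induction on $n$, starting from $n=0$ where $f=1$ and $b_f(s)=1$. Let $n\ges 1$, and let $b'(s)$ be the least common multiple of the $b_{f_W}(s)$ for the flats $W\ne X^*$. By (1.1) and the inductive hypothesis, its roots are negative rational numbers of multiplicity at most $n-1$. Consider the ideal
$$I=\bigl\{g\in\C[X]\,\big|\,b'(s)gf^s\in\D[s]f^{s+1}\bigr\}.$$
\sk
Let $z\in X\setminus\{0\}$. The $l_k$ vanishing at $z$ span a flat $W\ne X^*$, and the polynomial $h=f/f_W$ does not vanish at $z$. Choose $P\in\D[s]$ with $Pf_W^{s+1}=b'(s)f_W^s$. Let $Q=h^{s+1}Ph^{-s-1}$ be the operator obtained from $P$ by substituting $\dd_v-(s+1)(\dd_vh)/h$ for each $\dd_v$. Then
$$Qf^{s+1}=b'(s)\,hf^s,$$
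and $h^jQ\in\D[s]$ for $j\gg 0$. Hence $I$ contains a power of $h$, and $z$ is not a zero of $I$. By the Nullstellensatz, there is an integer $q$ such that $I$ contains all the monomials of degree $q$ in the coordinates $x_1,\dots,x_n$.
\sk
For a monomial $g$ of degree $p$, the identity (1.3.1) with $W=X^*$ and $t=s$ gives
$$(ds+n+p)\,gf^s=\sum_{i=1}^n\dd_i(x_igf^s).$$
Using this for $p=0,\dots,q-1$, we get
$$b'(s)\prod_{p=0}^{q-1}(ds+n+p)\,f^s\in\D[s]f^{s+1}.
\leqno(3.1.1)$$
The roots of the product over $p$ are negative, rational, and simple. This proves Proposition~2.
\ms\nin
{\bf 3.2.~Proof of Proposition~3.} Put $\ep=s+1$, and choose coordinates $x_1,\dots,x_n$ among the $l_k$. Call the variable of largest index occurring in $l_k$ its leading variable. Since $b_f(s)$ is unchanged when $f$ is multiplied by a nonzero constant, we may assume that this variable has coefficient $1$ in $l_k$. Grouping the factors of $f$ by their leading variables, we get
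$$f=\prod_{i=1}^nx_i^{a_i}(1+q_i),$$
where $q_i$ is a polynomial without constant term in the ratios $x_j/x_i$ for $j<i$.
\sk
These ratios are monomials in $y_j=x_j/x_{j+1}$ $(1\les j<n)$. So the binomial series defines an element
$$\varphi=\prod_{i=1}^n(1+q_i)^{\ep}\in\C[\ep][[y_1,\dots,y_{n-1}]]$$
with constant term $1$. Set
$$K=\C[\ep][[y_1,\dots,y_{n-1}]]\,[y_1^{-1},\dots,y_{n-1}^{-1},x_n^{\pm 1}].$$
This ring contains $\C[X][f^{-1},\ep]$. Let $Kx^{\ep a}$ be the free $K$-module on the symbol $x^{\ep a}$, where $a=(a_1,\dots,a_n)$. Each of its elements is uniquely a formal sum $\sum_{\nu\in\Z^n}c_{\nu}x^{\nu+\ep a}$ with $c_{\nu}\in\C[\ep]$, and $\D[\ep]$ acts term by term, with
$$\dd_ix^{\nu+\ep a}=(\nu_i+\ep a_i)\,x_i^{-1}x^{\nu+\ep a}.
\leqno(3.2.1)$$
We have $\dd_i(\varphi x^{\ep a})=\ep(\dd_if/f)\,\varphi x^{\ep a}$. Hence the map
$$\C[X][f^{-1},\ep]\,f^{\ep}\to Kx^{\ep a},\qquad gf^{\ep}\mapsto g\varphi x^{\ep a},
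\leqno(3.2.2)$$
is $\D[\ep]$-linear.
\sk
For $\nu\in\Z^n$, let $\rho(\nu)$ be the number of indices $i$ with $\nu_i<0$. Define
$$L=\Bigl\{\,\sum_{\nu}c_{\nu}x^{\nu+\ep a}\in Kx^{\ep a}\,\Big|\,\,\ep^{\rho(\nu)}\,\,\hbox{divides}\,\,c_{\nu}\,\,\hbox{for every}\,\,\nu\Bigr\}.$$
This is a $\D[\ep]$-submodule. Indeed, multiplication by $x_i$ does not increase $\rho$. The operator $\dd_i$ increases $\rho$ only on the terms with $\nu_i=0$. There it increases $\rho$ by one, and it multiplies the coefficient by $\ep a_i$ according to (3.2.1).
\sk
Moreover $\varphi x^{\ep a}\in L$. To see this, write $(1+q_i)^{\ep}=1+\ep\psi_i$. The series $\psi_i$ has coefficients in $\C[\ep]$, and $x_i$ is the only variable which can occur in it with a negative exponent. Therefore, in the expansion
$$\varphi=\sum_{J\subset\{1,\dots,n\}}\ep^{|J|}\prod_{i\in J}\psi_i,$$
every monomial $x^{\nu}$ of the summand indexed by $J$ satisfies $\rho(\nu)\les|J|$.
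\sk
It follows that (3.2.2) sends $\D[\ep]f^{\ep}$ into $L$. Now multiply the relation $b_f(\ep-1)f^{\ep-1}\in\D[\ep]f^{\ep}$ by the polynomial $f/(x_1\cdots x_n)$, and apply (3.2.2). We find
$$b_f(\ep-1)\,\frac{\varphi}{x_1\cdots x_n}\,x^{\ep a}\in L.$$
The coefficient of this series at $\nu=(-1,\dots,-1)$ is $b_f(\ep-1)$, because $\varphi$ has constant term $1$. So $\ep^n$ divides $b_f(\ep-1)$, which is Proposition~3.
\ms\nin
{\bf 3.3.~Proof of Theorem~1.} By Proposition~1, each $\al\in R_f$ is equal either to $1$ or to $2-e/j$ with $e\ges 2$ and $1\les j\les d$. Since $d\ges 2$, in both cases
$$\al\les 2-\frac{2}{d}<2-\frac{1}{d}.
\leqno(3.3.1)$$
Proposition~2 gives $m_1\les n$, and Proposition~3 gives $m_1\ges n$. The proof of Theorem~1 is complete.
\ms\nin
{\bf Remark~3.4.} The bound $2-\frac{2}{d}$ in (3.3.1) cannot be lowered, since it is attained by the generic arrangements with $d>n\ges 2$, see \cite{Wa}.

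\end{document}
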